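\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[Navier-Stokes equations with nonnegative density]{A short proof of
local existence and uniqueness for the Navier-Stokes equations with
nonnegative density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of J.~Li's theorem on local strong solutions to the
nonhomogeneous incompressible Navier-Stokes equations in a bounded domain,
for data in $(W^{1,\gamma}\cap L^\infty)\times H^1_{0,\sigma}$ which may
contain vacuum and need not satisfy a compatibility condition. The Galerkin
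system is solved as an ordinary differential equation for the flow map, a
single limit is taken, and one elementary inequality for transported
densities serves for both existence and uniqueness. From the theory of
partial differential equations we quote only the stationary Stokes problem.
Uniqueness is obtained for every $\gamma>1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A viscous incompressible fluid with density $\rho\geq0$, velocity $u$ and
pressure $p$ is described by the system
\begin{gather}
  \partial_t\rho+u\cdot\nabla\rho=0,\label{eq1}\\
  \rho(\partial_tu+u\cdot\nabla u)-\Delta u+\nabla p=0,\label{eq2}\\
  \dv u=0.\label{eq3}
\end{gather}

Global weak solutions go back to Kazhikhov, see \cite{AKM}, and, when
vacuum is present, to Simon \cite{Simon} and Lions \cite{Lions}. Unique
local strong solutions were constructed by Ladyzhenskaya--Solonnikov
\cite{LS} for densities with a positive lower bound. Choe--Kim \cite{CK}
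removed this bound, for $H^2$ initial velocities obeying a compatibility
condition. Li \cite{Li} then showed, by a time weighted estimate, that an
$H^1$ initial velocity is enough and that the compatibility condition is
superfluous. His construction smooths the density, solves a Galerkin system
by a topological fixed point theorem, passes to the limit with the
DiPerna--Lions compactness theorem, and reaches the vacuum by a second
limit. His uniqueness proof needs $\nabla\rho_0\in L^2$.

Later works treat densities that are merely bounded. Danchin--Mucha
\cite{DM}, and Prange--Tan \cite{PT} in the whole space, take their
approximate solutions from the strong solution theory without vacuum. The
uniqueness proof in \cite{DM} rewrites the system in Lagrangian coordinates
and solves a divergence equation with variable coefficients. Eulerian
proofs, which compare two densities in a negative Sobolev norm, were given
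in various settings by Danchin--Wang \cite{DW}, Prange--Tan \cite{PT},
Crin-Barat--\v Skondri\'c--Violini \cite{CSV}, Hao--Shao--Wei--Zhang
\cite{HSWZ} and Wang \cite{Wang}.

The purpose of this paper is to prove Li's theorem with much less
machinery, starting from ordinary differential equations and the stationary
Stokes problem. We work in a smooth bounded domain
$\Omega\subset\mathbb R^3$, with the conditions
\begin{equation}\label{ibc}
  u|_{\partial\Omega}=0,\qquad (\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0).
\end{equation}

Function spaces are taken over $\Omega$ unless otherwise indicated. We write
$\|\cdot\|_q$ for the $L^q$ norm, $(\cdot,\cdot)$ for the $L^2$ inner
product, and $H^1_{0,\sigma}$ for the $H^1$ closure of the smooth, compactly
supported, divergence free fields. The acceleration of a velocity field $u$
is denoted by $\dot u=\partial_tu+u\cdot\nabla u$. The following notion of
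solution is that of \cite{Li}.

\begin{definition}\label{def}
For $0<T<\infty$, let $\mathcal U_T$ be the set of vector fields $u$ with
\begin{gather*}
  u\in L^\infty(0,T;H^1_{0,\sigma})\cap L^2(0,T;H^2),\\
  \sqrt t\,u\in L^\infty(0,T;H^2)\cap L^2(0,T;W^{2,6}),\qquad
  \sqrt t\,\partial_tu\in L^2(0,T;H^1).
\end{gather*}
A strong solution of \eqref{eq1}--\eqref{ibc} on $\Omega\times(0,T)$ is a
pair $(\rho,u)$ such that $u\in\mathcal U_T$,
\[
  \rho\in L^\infty(0,T;W^{1,\gamma}\cap L^\infty)\cap C([0,T];L^\gamma),
  \qquad \rho u\in C([0,T];L^2),
\]
conditions \eqref{ibc} hold, and \eqref{eq1}--\eqref{eq3} hold almost
everywhere for some $p\in L^2(0,T;H^1)$.
\end{definition}

\begin{theorem}\label{main}
Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain,
$\gamma\in(1,\infty)$ and $\bar\rho\in(0,\infty)$. Assume that
\[
  \rho_0\in W^{1,\gamma},\qquad 0\leq\rho_0\leq\bar\rho,\qquad
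  u_0\in H^1_{0,\sigma}.
\]
Then \eqref{eq1}--\eqref{ibc} has a strong solution on
$\Omega\times(0,T_0)$, where $T_0>0$ is determined by $\bar\rho$, $\Omega$
and $\|\nabla u_0\|_2$. On any interval $(0,T)$ there is at most one strong
solution.
\end{theorem}

\begin{remark}
This is Theorem 1.1 of \cite{Li}, without the restriction $\gamma\geq2$ made
there for uniqueness. That uniqueness needs no derivative of the density is
known from \cite{DM}. Our contribution is the proof.
\end{remark}

Two observations make the proof short. First, the Galerkin equations see the
density only through integrals $\int_\Omega\rho F\,dx$ with smooth $F$. If
$X$ is the flow map, such an integral equals
$\int_\Omega\rho_0\,F\circ X\,dy$, which is a smooth function of $X$ however
rough $\rho_0$ may be. With $X$ as an unknown in place of $\rho$, the
nonlinear scheme is therefore an ordinary differential equation. There is no
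need to smooth the data, to linearize, or to use a topological fixed point
theorem.

Second, the limit velocity can be shown to be Lipschitz \emph{before}
anything is known about the convergence of the densities, because it solves
a Stokes problem whose force, although not yet identified, has good bounds.
We can then \emph{define} the density by the flow of this velocity. The
inequality that compares two densities in the uniqueness proof involves the
Lipschitz norm of only one of the two velocities, so it also shows that the
approximate densities converge. This takes the place of the DiPerna--Lions
theory.

\begin{remark}
The other ingredients are borrowed. The bounds in Propositions \ref{prop2}
and \ref{prop3} are those of \cite{Li}; for earlier time weighted estimates
see \cite{Hoff,PZZ}. We shorten their derivation by keeping $\dot u$ in one
piece, in the spirit of Hoff \cite{Hoff}, and bounding every term by a single
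dissipation $D$. Inequality \eqref{compare} is a form of the $W^{-1,p}$
estimates in \cite{DW,PT,CSV,HSWZ}, closest to that of \cite{CSV}. As in
\cite{DW,CSV}, we combine it with the relative energy to prove uniqueness,
and the final Gronwall argument is the one in \cite{Li}. Treating a fluid
equation as an ordinary differential equation for the flow map is a
classical idea for ideal fluids, see Ebin--Marsden \cite{EM}.
\end{remark}

Section \ref{sec2} recalls the Stokes estimate and proves the comparison
inequality. Section \ref{sec3} constructs and bounds the approximate
solutions, and Section \ref{sec4} proves Theorem \ref{main}. The letter $C$
stands for constants depending only on $\bar\rho$ and $\Omega$, and $K$ for
constants which may also depend on $\|\nabla u_0\|_2$.

\section{Preliminaries}\label{sec2}

We shall use the classical regularity theorem for the Stokes problem.

\begin{lemma}[see {\cite[Theorem IV.6.1]{Galdi}}]\label{stokes}
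Let $q\in\{2,6\}$, $f\in L^q$ and $u\in H^1_{0,\sigma}$, and suppose that
$(f,w)+(\nabla u,\nabla w)=0$ for all $w\in H^1_{0,\sigma}$. Then
$f-\Delta u+\nabla p=0$ for a unique $p$ of mean zero, and
\[
  \|u\|_{W^{2,q}}+\|p\|_{W^{1,q}}\leq C\|f\|_q.
\]
\end{lemma}

Let $u\in\mathcal U_T$. Then $u\in C((0,T];H^1)$. The embedding
$H^2\subset L^\infty\cap W^{1,4}$ gives
\begin{equation}\label{dotu}
  \|\dot u\|_{H^1}\leq\|\partial_tu\|_{H^1}+C\|u\|_{H^2}^2,
\end{equation}
and so $\sqrt t\,\dot u\in L^2(0,T;H^1)$. By the embedding
$W^{2,4}\subset C^1(\bar\Omega)$ and the H\"older inequality,
\[
  \int_0^T\|u\|_{C^1(\bar\Omega)}\,dt\leq C\int_0^T\|u\|_{H^2}^{1/4}\,
  \|\sqrt t\,u\|_{W^{2,6}}^{3/4}\;t^{-3/8}\,dt<\infty,
\]
the three factors being in $L^8$, $L^{8/3}$ and $L^2$ in time. Hence $u$ has
a classical flow, defined by $\partial_tX_{t,s}=u(X_{t,s},t)$ and
$X_{s,s}=\mathrm{id}$. As $u$ is divergence free and vanishes on
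$\partial\Omega$, each $X_{t,s}$ is a volume preserving $C^1$ diffeomorphism
of $\Omega$, with inverse $X_{s,t}$, and
\begin{equation}\label{lip}
  |\nabla X_{t,s}|\leq L:=\exp\int_0^T\|\nabla u\|_\infty\,dt.
\end{equation}

We say that a bounded function $\rho\in C([0,T];L^2)$ is \emph{transported}
by $u$ if
\begin{equation}\label{transport}
  \frac d{dt}\int_\Omega\rho F\,dx
  =\int_\Omega\rho\,(\partial_tF+u\cdot\nabla F)\,dx,
\end{equation}
in the time integrated sense, for all $F\in C^1(\bar\Omega\times[0,T])$.
Being bounded, $\rho$ then lies in $C([0,T];L^q)$ for all $q<\infty$. On an
interval $[\tau,T]$ with $\tau>0$ the field $u$ is bounded too, so there
\eqref{transport} extends by density to all
$F\in W^{1,1}(\Omega\times(\tau,T))$. If
$\rho\in L^\infty(0,T;W^{1,\gamma})$, an integration by parts shows that
\eqref{transport} is equivalent to \eqref{eq1}.

The next lemma contains all that we need about the density.

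\begin{lemma}\label{density}
Let $u\in\mathcal U_T$ and $\rho_0\in L^\infty$, and put
$\rho(t)=\rho_0\circ X_{0,t}$.

(i) The function $\rho$ is transported by $u$. If $\rho_0\in W^{1,\gamma}$,
then $\|\nabla\rho(t)\|_\gamma\leq L\|\nabla\rho_0\|_\gamma$.

(ii) Let $\tilde\rho$ be transported by $\tilde u\in\mathcal U_T$, with
$\tilde\rho(0)=\rho_0$. Then, for $t\in[0,T]$ and $\phi\in W^{1,6/5}$,
\begin{equation}\label{compare}
  \left|\int_\Omega(\tilde\rho-\rho)(t)\,\phi\,dx\right|
  \leq L\,\sup|\tilde\rho|\;\|\nabla\phi\|_{6/5}
  \int_0^t\|\tilde u-u\|_6\,ds,
\end{equation}
where $L$ is given by \eqref{lip} and does not depend on $\tilde u$. In
particular, $\tilde u=u$ implies $\tilde\rho=\rho$.
\end{lemma}

\begin{proof}
(i) Since $\int_\Omega\rho F\,dx=\int_\Omega\rho_0(y)F(X_{t,0}(y),t)\,dy$,
identity \eqref{transport} is the chain rule. As
$\|\rho(t)\|_2=\|\rho_0\|_2$ for all $t$, it implies that $\rho$ is weakly,
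and then strongly, continuous in $L^2$. The gradient bound follows from
\eqref{lip}.

(ii) By density we may take $\phi\in C^1(\bar\Omega)$. Fix $t$ and put
$F(s)=\phi\circ X_{t,s}$. Then $F(s)=F(0)\circ X_{0,s}$ and
$|\nabla F(s)|\leq L|\nabla\phi|\circ X_{t,s}$. By (i),
$F\in C([0,T];L^2)$ and $\partial_sF=-u\cdot\nabla F$. We use $F$ in the
identity \eqref{transport} for $(\tilde\rho,\tilde u)$ on $[\tau,t]$ and let
$\tau\to0$, which gives
\[
  \int_\Omega\tilde\rho(t)\phi\,dx-\int_\Omega\rho_0\,\phi\circ X_{t,0}\,dy
  =\int_0^t\!\!\int_\Omega\tilde\rho\,(\tilde u-u)\cdot\nabla F\,dx\,ds.
\]
The second integral equals $\int_\Omega\rho(t)\phi\,dx$, and
\eqref{compare} follows by the H\"older inequality.
\end{proof}

\section{Galerkin approximation}\label{sec3}

\subsection{The scheme}
Let $w_j\in C^\infty(\bar\Omega)\cap H^1_{0,\sigma}$ be the eigenfunctions of
the Stokes operator, see \cite{Temam}. They are orthonormal in $L^2$, form
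an orthogonal basis of $H^1_{0,\sigma}$, and satisfy
$(\nabla w_j,\nabla w)=\lambda_j(w_j,w)$ for $w\in H^1_{0,\sigma}$. We extend
each $w_j$ to a field in $C_c^\infty(\mathbb R^3)$, and put
$V_N=\operatorname{span}\{w_1,\dots,w_N\}$.

For $X$ in the Banach space $B=C(\bar\Omega;\mathbb R^3)$, and continuous
vector fields $f,g$ on $\mathbb R^3$, define
\[
  \langle f,g\rangle_X=\int_\Omega\rho_0(y)\,(f\cdot g)(X(y))\,dy
  +\frac1N(f,g).
\]
We look for $X_N(t)\in B$ and $u_N(t)\in V_N$ such that
\begin{equation}\label{scheme}
  \left\{
  \begin{aligned}
    &\partial_tX_N=u_N\circ X_N,\\
    &\langle\dot u_N,w\rangle_{X_N}+(\nabla u_N,\nabla w)=0
      \quad\text{for all }w\in V_N,\\
    &X_N(0)=\mathrm{id},\qquad
      u_N(0)=u_{0N}:=\textstyle\sum_{j\leq N}(u_0,w_j)w_j.
  \end{aligned}
  \right.
\end{equation}
Note that $\|\nabla u_{0N}\|_2\leq\|\nabla u_0\|_2$ and $u_{0N}\to u_0$ in
$H^1$.

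\subsection{Solvability of the scheme}

\begin{proposition}\label{prop1}
System \eqref{scheme} has a solution in $C^2([0,T_N);B\times V_N)$, where
either $T_N=\infty$ or $\|\nabla u_N\|_2$ is unbounded on $[0,T_N)$. The
function
\[
  \rho_N(t)=\rho_0\circ X_N(t)^{-1}+\frac1N
\]
takes its values in $[0,\bar\rho+1]$, is transported by $u_N$ on $[0,T]$ for
each $T<T_N$, and
\begin{equation}\label{gal}
  (\rho_N\dot u_N,w)+(\nabla u_N,\nabla w)=0\quad\text{for all }w\in V_N.
\end{equation}
\end{proposition}

\begin{proof}
In terms of $X=X_N$ and the coefficients of $u_N=\sum_ja_jw_j$, the equations
are $X'=\sum_ja_j\,w_j\circ X$ and
\[
  \sum_j\langle w_j,w_i\rangle_X\,a_j'
  =-\lambda_ia_i-\sum_{j,k}\langle w_j\cdot\nabla w_k,w_i\rangle_X\,a_ja_k,
  \qquad 1\leq i\leq N.
\]
Since $\rho_0\geq0$, the symmetric matrix on the left is at least
$\frac1NI$, for every $X\in B$. For $F\in C_c^\infty(\mathbb R^3)$, Taylor's
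formula shows that $X\mapsto F\circ X$ is a bounded, Lipschitz, $C^1$ map
from $B$ to $C(\bar\Omega)$. Thus we have an autonomous ordinary differential
equation in $B\times\mathbb R^N$, whose vector field is $C^1$, and is bounded
and Lipschitz on each set $B\times\{|a|\leq R\}$. By the Picard--Lindel\"of
theorem it has a $C^2$ solution, which continues as long as $a$ is bounded.

The first equation says that $X_N(t)$ is the flow of $u_N$ from time $0$ to
time $t$. It preserves volume, so
$\langle f,g\rangle_{X_N}=(\rho_Nf,g)$, and \eqref{gal} follows. Finally,
$\rho_N$ is transported by $u_N$ by Lemma \ref{density}(i).
\end{proof}

\subsection{Estimates independent of $N$}
In this subsection we drop the index $N$ from $\rho_N$ and $u_N$, write
$u_t=\partial_tu$, and set
\[
  E=\|\nabla u\|_2^2,\qquad Z=\|\sqrt\rho\,u_t\|_2^2,\qquad
  D=Z+\|\sqrt\rho\,\dot u\|_2^2.
\]
The field $Au=\sum_j\lambda_ja_jw_j$ lies in $V_N$, and using it in
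\eqref{gal} gives $\|Au\|_2\leq\|\rho\dot u\|_2$. By Lemma \ref{stokes}
with $f=-Au$,
\begin{equation}\label{H2}
  \|u\|_{H^2}^2\leq CD.
\end{equation}
Consequently,
\begin{equation}\label{conv}
  \|\sqrt\rho\,u\cdot\nabla u\|_2^2
  \leq C\|u\|_6^2\|\nabla u\|_2\|\nabla u\|_6
  \leq CE^{3/2}D^{1/2}\leq\tfrac14D+C_1E^3,
\end{equation}
where $C_1>0$ depends only on $\bar\rho$ and $\Omega$.

\begin{proposition}\label{prop2}
Let $M=1+\|\nabla u_0\|_2^2$ and $T_0=(8C_1M^2)^{-1}$. Then $T_N>T_0$, and
\[
  \sup_{0\leq t\leq T_0}E+\int_0^{T_0}D\,dt\leq K.
\]
\end{proposition}

\begin{proof}
Take $w=2u_t$ in \eqref{gal}. Since
$2\dot u\cdot u_t=|\dot u|^2+|u_t|^2-|u\cdot\nabla u|^2$, we get
\[
  E'+D=\|\sqrt\rho\,u\cdot\nabla u\|_2^2\leq\tfrac14D+C_1E^3.
\]
As long as $t\leq T_0$ and $E\leq2M$ on $[0,t]$, it follows that
\[
  E(t)+\frac34\int_0^tD\,ds\leq E(0)+8C_1M^3T_0<2M.
\]
So $E$ cannot reach the value $2M$ by time $T_0$, and both assertions
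follow.
\end{proof}

\begin{proposition}\label{prop3}
With the same $T_0$,
\[
  \sup_{0\leq t\leq T_0}tD+\int_0^{T_0}t\|\nabla u_t\|_2^2\,dt\leq K.
\]
\end{proposition}

\begin{proof}
Since $u$ is $C^2$ in time, we may differentiate \eqref{gal} by means of
\eqref{transport}, with $F=\dot u\cdot w$ and $w\in V_N$ fixed:
\[
  \int_\Omega\rho\,[\partial_t\dot u\cdot w+u\cdot\nabla(\dot u\cdot w)]\,dx
  +(\nabla u_t,\nabla w)=0.
\]
Here $\partial_t\dot u=(\partial_t+u\cdot\nabla)u_t+u_t\cdot\nabla u$. We
choose $w=u_t(t)$ and use \eqref{transport} with $F=|u_t|^2$, to find
\begin{align*}
  \tfrac12Z'+\|\nabla u_t\|_2^2
  &=-\int_\Omega\rho\,[(u_t\cdot\nabla u)\cdot u_t
     +u\cdot\nabla(\dot u\cdot u_t)]\,dx\\
  &\leq CD^{1/2}\big[\|\nabla u\|_3\|u_t\|_6
     +\|u\|_\infty(\|\nabla u_t\|_2+\|\nabla\dot u\|_2)\big]\\
  &\leq CD\,(\|\nabla u_t\|_2+D).
\end{align*}
In the second line, $D^{1/2}$ bounds the $L^2$ norm of a factor
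$\sqrt\rho\,u_t$ or $\sqrt\rho\,\dot u$. The third line uses \eqref{dotu} and
\eqref{H2}. Hence
\[
  Z'+\|\nabla u_t\|_2^2\leq CD^2.
\]
Also $D\leq3Z+2\|\sqrt\rho\,u\cdot\nabla u\|_2^2$, so \eqref{conv} and
Proposition \ref{prop2} give $D\leq K(1+Z)$. The function
$Y=t(1+Z)+\int_0^ts\|\nabla u_t\|_2^2\,ds$ therefore satisfies
\[
  Y(0)=0,\qquad tD\leq KY,\qquad Y'\leq1+Z+CtD^2\leq1+D+KDY.
\]
As $\int_0^{T_0}D\,dt\leq K$, the Gronwall inequality yields $Y\leq K$.
\end{proof}

\section{Local existence and uniqueness}\label{sec4}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{prop2} and \ref{prop3}, together with \eqref{H2} and
\eqref{dotu},
\begin{equation}\label{bounds}
\begin{gathered}
  \sup_{0\leq t\leq T_0}\big(\|u_N\|_{H^1}^2+t\|u_N\|_{H^2}^2\big)\leq K,\\
  \int_0^{T_0}\big(\|u_N\|_{H^2}^2+\|\rho_N\dot u_N\|_2^2
  +t\|\partial_tu_N\|_{H^1}^2+t\|\dot u_N\|_{H^1}^2\big)\,dt\leq K.
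\end{gathered}
\end{equation}
On each interval $[\tau,T_0]$ with $\tau>0$, the $u_N$ are thus bounded in
$H^2$ and equicontinuous in $H^1$. By the Rellich and Arzel\`a--Ascoli
theorems and weak compactness, a diagonal subsequence satisfies
\begin{gather*}
  u_N\to u\quad\text{in }C([\tau,T_0];H^1_{0,\sigma})
  \text{ for every }\tau>0,\\
  \rho_N\dot u_N\rightharpoonup f\quad\text{in }L^2(0,T_0;L^2),
\end{gather*}
for some $u$ and $f$. By bounded convergence, $u_N\to u$ in
$L^2(0,T_0;H^1)$ as well.

\smallskip
\textbf{Claim 1:} $u\in\mathcal U_{T_0}$, and $f-\Delta u+\nabla p=0$ for
some $p\in L^2(0,T_0;H^1)$.

By weak lower semicontinuity, $u$ and $\partial_tu$ inherit the bounds in
\eqref{bounds}. Likewise $\sqrt t\,f\in L^2(0,T_0;L^6)$, because
$\|\rho_N\dot u_N\|_6\leq C\|\dot u_N\|_{H^1}$. Passing to the limit in
\eqref{gal}, we get, for almost every $t$, that
$(f,w)+(\nabla u,\nabla w)=0$ for all $w=w_j$, and hence for all
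$w\in H^1_{0,\sigma}$. Lemma \ref{stokes} with $q=2$ provides $p$, and with
$q=6$ it gives $\sqrt t\,u\in L^2(0,T_0;W^{2,6})$. This proves Claim 1.

\smallskip
In particular $u$ has a flow, and we define
$\rho(t)=\rho_0\circ X_{0,t}$. By Lemma \ref{density}(i), $\rho$ has the
regularity required in Definition \ref{def} and solves \eqref{eq1} with
$\rho(0)=\rho_0$.

\smallskip
\textbf{Claim 2:} $\rho_N(t)\to\rho(t)$ in $L^2$ for every $t$, and
$f=\rho\dot u$. Thus \eqref{eq2} holds.

Apply \eqref{compare} with $\tilde\rho=\rho_N-\frac1N$ and $\tilde u=u_N$.
The right side tends to zero, while $\rho_N(t)-\frac1N$ and $\rho(t)$ both
have $L^2$ norm $\|\rho_0\|_2$. Hence $\rho_N(t)\to\rho(t)$ weakly, and then
strongly, in $L^2$. By bounded convergence, $\rho_N\to\rho$ in
$L^2(0,T_0;L^2)$. Next, $\dot u_N\to\dot u$ as distributions, so by
\eqref{bounds} also weakly in $L^2(\tau,T_0;L^2)$ for each $\tau>0$.
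Therefore $\rho_N\dot u_N\to\rho\dot u$ as distributions, and Claim 2
follows.

\smallskip
\textbf{Claim 3:} $\rho u\in C([0,T_0];L^2)$, with initial value
$\rho_0u_0$.

Since $\rho\in C([0,T_0];L^3)$ and $u\in C((0,T_0];L^6)$, only $t=0$ is in
question. By \eqref{transport} with $F=|u_N-u_{0N}|^2$,
\begin{align*}
  \int_\Omega(\rho_N|u_N-u_{0N}|^2)(t)\,dx
  &=2\int_0^t\big(\rho_N(\dot u_N-u_N\cdot\nabla u_{0N}),\,
     u_N-u_{0N}\big)\,ds\\
  &\leq K\int_0^t(\|\rho_N\dot u_N\|_2+1)\,ds\leq K\sqrt t,
\end{align*}
where we used \eqref{bounds} and the embedding $H^1\subset L^6$. For fixed
$t>0$, both $\rho_N(t)$ and $|u_N(t)-u_{0N}|^2$ converge in $L^2$, so
$\int_\Omega(\rho|u-u_0|^2)(t)\,dx\leq K\sqrt t$. It follows that
\[
  \rho u-\rho_0u_0=\rho(u-u_0)+(\rho-\rho_0)u_0\to0
  \quad\text{in }L^2\text{ as }t\to0.
\]
This proves Claim 3, and with it the existence of a strong solution.

\smallskip
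We turn to uniqueness. Let $(\rho,u)$ and $(\tilde\rho,\tilde u)$ be strong
solutions on $\Omega\times(0,T)$ with the same data. By the last assertion of
Lemma \ref{density}, each density is the composition of $\rho_0$ with the
backward flow of its own velocity. Thus $0\leq\rho,\tilde\rho\leq\bar\rho$,
and \eqref{compare} applies. The difference $v=\tilde u-u$ solves
\[
  \tilde\rho(\partial_tv+\tilde u\cdot\nabla v)-\Delta v+\nabla(\tilde p-p)
  =-\tilde\rho\,v\cdot\nabla u-(\tilde\rho-\rho)\dot u.
\]
Put
\[
  g(t)=\int_\Omega\tilde\rho|v|^2dx,\qquad
  \eta(t)=g(t)+\int_0^t\|\nabla v\|_2^2\,ds.
\]
As $t\to0$, the field
$\tilde\rho v=(\tilde\rho\tilde u-\rho u)-(\tilde\rho-\rho)u$ tends to zero
in $L^2$, by \eqref{ibc} and the boundedness of $u$ in $L^6$. Since $v$ is
bounded in $L^2$, we have $\eta(t)\to0$.

We multiply the equation by $v$ and integrate over $\Omega$. On the left we
use \eqref{transport} for $(\tilde\rho,\tilde u)$ with $F=|v|^2$, which
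belongs to $W^{1,1}(\Omega\times(\tau,T))$ for every $\tau>0$. On the right
we use \eqref{compare} with $\phi=\dot u\cdot v$, noting that
\[
  \|\nabla(\dot u\cdot v)\|_{6/5}
  \leq\|\nabla\dot u\|_2\|v\|_3+\|\dot u\|_3\|\nabla v\|_2
  \leq C\|\dot u\|_{H^1}\|\nabla v\|_2
\]
and $\int_0^t\|v\|_6\,ds\leq C\sqrt{t\eta(t)}$. For almost every $t$ this
gives
\begin{align*}
  \tfrac12g'+\|\nabla v\|_2^2
  &\leq C\sqrt g\,\|\nabla u\|_3\|v\|_6
    +CL\sqrt{t\eta}\,\|\dot u\|_{H^1}\|\nabla v\|_2\\
  &\leq\tfrac12\|\nabla v\|_2^2
    +C\big(\|u\|_{H^2}^2+L^2t\|\dot u\|_{H^1}^2\big)\eta.
\end{align*}
So $\eta'\leq b\eta$ for some nonnegative $b\in L^1(0,T)$, and
$\eta(t)\leq\eta(\tau)\exp\int_0^Tb\,ds$ for $0<\tau<t$. Letting $\tau\to0$,
we obtain $\eta\equiv0$. Hence $\tilde u=u$, and then $\tilde\rho=\rho$ by
\eqref{compare}.
\end{proof}

\end{document}
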